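\documentclass[a4paper,12pt]{amsart}

\usepackage{mathrsfs}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Even-dimensional knots and knotted maps]{All even-dimensional knots are links of knotted maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for odd $n\ge 3$, every smooth knot $S^{n-1}\subset S^{n+1}$ is the link of a polynomial map germ $f\colon(\R^n,0)\to(\R^{n+2},0)$ with isolated singularity. More generally, every slice knot is such a link, for all $n\ge3$. In particular, every $2$-knot is the link of a finitely determined germ $(\R^3,0)\to(\R^5,0)$.
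\end{abstract}

\maketitle

\section{Introduction}

In \cite{NM}, Nu\~no-Ballesteros and Mendes study knotted maps, that is, analytic map germs $f\colon(\R^n,0)\to(\R^{n+2},0)$ with isolated singularity, in the case $n=2$. Here, isolated singularity means that some representative of $f$ is injective, and is an immersion away from the origin. The image of $f$ cuts a small sphere in a knot of codimension two, called the link of $f$, and $f$ is $C^0$-$\mathscr A$-equivalent to the cone over its link \cite{Fu}. They prove that for $n=2$ the link is a complete topological invariant. A classification also needs to know which knots occur. This realization problem is part of the programme described in \cite{N}, and it is the subject of this paper.

Our main result (Theorem \ref{main}) is that \emph{for $n\ge3$, every slice knot $S^{n-1}\subset S^{n+1}$ is the link of a polynomial map germ with isolated singularity}. By a theorem of Kervaire \cite{Ke}, all even-dimensional knots are slice. So the problem is completely solved when $n$ is odd: analyticity imposes no restriction on the link. When $n$ is even, we do not decide whether all non-slice knots occur.

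For singularities given by equations, the corresponding statement is the theorem of Akbulut and King that all knots are algebraic \cite{AK}. Their varieties do not come with a parametrization by a smooth germ. The obvious way to obtain one is to approximate the knot by a polynomial map and to homogenize it. This produces a symmetric link, in which the knot appears twice, once in each of two opposite directions. The same doubling is found in Looijenga's construction of fibred singularities \cite{Lo}, and in the recent example of Birbrair, Mendes and Nu\~no-Ballesteros whose link is the sum of two trefoils \cite{BMN}. We remove the second copy by constructing a rational family of maps $h_s\colon S^{n-1}\to\R^{n+1}$ which is the given knot for small $s>0$ and the trivial knot for small $s<0$.

In the first part of the paper (Section \ref{s2}), we show that a slice knot bounds an immersed disc made of vertical intervals, any two of which are disjoint or nested. If each interval is pushed out through the top of those which contain it, the knot becomes trivial. In the second part (Sections \ref{s3} and \ref{s4}), we make the multiple point manifolds of this picture algebraic, in such a way that all these moves take place at $s=0$ in a rational family. The germ is obtained from this family in Section \ref{s5}.

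\section{Nested presentations of slice knots}\label{s2}

In this section we put slice knots in a normal form. Throughout the paper, $n=m+1\ge3$. A \emph{knot} is the image of a smooth embedding of $S^m$ in $S^{m+2}$ or in $\R^{m+2}\subset S^{m+2}$. Two knots are \emph{equivalent} if a diffeomorphism of $S^{m+2}$ takes one to the other. A knot is \emph{slice} if it bounds a smoothly embedded disc $D^{m+1}\subset D^{m+3}$. Approximations are in the $C^\infty$ topology, unless otherwise stated.

Let $D\subset\R^m$ be the closed unit ball. We write $\omega(x)=\sqrt{1-|x|^2}$ and $S^m=\{(x,w)\in D\times\R: w=\pm\omega(x)\}$. The last direction in $\R^{m+2}=\R^{m+1}\times\R$ is called vertical.

\begin{definition}
A \emph{nested presentation} consists of a self-transverse immersion $g\colon D\to\R^{m+1}$ with no multiple point on $\partial D$, and of smooth functions $a$ and $\tau>0$ on $D$, such that the intervals
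\[
I(x)=[a(x)-\omega(x)\tau(x),\ a(x)+\omega(x)\tau(x)]
\]
have the following property: if $x\ne y$ and $g(x)=g(y)$, then either $I(x)$ and $I(y)$ are disjoint, or one lies in the interior of the other. The knot of the presentation is the image of the embedding
\[
S^m\to\R^{m+2},\qquad (x,w)\mapsto (g(x),\,a(x)+w\tau(x)).
\]
\end{definition}

\begin{remark}\label{basic}
(1) If the intervals are disjoint at every double point, the same formula embeds the ball $|x|^2+w^2\le1$, so the knot is trivial.

(2) If we fix $g$ and the relative position of the two intervals at each double point, the admissible pairs $(a,\tau)$ form a convex set. Hence these data determine the knot up to isotopy.

(3) Let $\phi$ be a diffeomorphism of $D$ which is the identity near $\partial D$, and let $\Psi$ be a compactly supported diffeomorphism of $\R^{m+1}$. Then $\Psi\circ g\circ\phi^{-1}$, with the intervals $I(\phi^{-1}(x))$, is a nested presentation of an equivalent knot.
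\end{remark}

We first choose a good slice disc. The proof combines the surgery of \cite{Ke} with the usual trading of handles.

\begin{lemma}\label{disc}
Let $K\subset\R^{n+1}$ be a slice knot. Up to equivalence, $K\times\{n\}$ bounds a disc $\Delta\subset\R^{n+1}\times(-\infty,n]$ on which the last coordinate $t$ is a Morse function with one critical point of index $0$, none of index $n$, and with all critical points of index $k$ in the level $t=k$.
\end{lemma}

\begin{proof}
Let $X$ be the exterior of a slice disc in $D^{n+2}$. We first arrange that $\pi_1(X)=\Z$. The commutator subgroup is normally generated by finitely many disjoint circles. Surgery on them, with suitable framings, replaces $D^{n+2}$ by $Y=D^{n+2}\#\,r(S^2\times S^n)$ and $X$ by a manifold $X'$ with $\pi_1(X')=\Z$. The map $H_2(X')\to H_2(Y)$ is onto, since $H_2(Y,X')\to H_1(X')$ is an isomorphism. The map $\pi_2(X')\to H_2(X')$ is onto, since $H_2(\Z)=0$. As $n+2\ge5$ and $w_2(Y)=0$, a basis of $H_2(Y)$ is represented by disjoint framed $2$-spheres in $X'$. Surgery on them does not change $\pi_1(X')$, and turns $Y$ into a contractible manifold with boundary $S^{n+1}$. This manifold is a disc \cite[\S9]{Mi}.

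Now place the slice disc $\Delta$ in $\R^{n+1}\times(-\infty,n]$. In codimension at least two, the critical points of a height function can be moved to any levels which are ordered by their indices \cite[Global Rearrangement Theorem]{BP}. So we put those of index $k$ in the level $k$. Write $K_t\subset\R^{n+1}$ for the levels of $\Delta$. A critical point of index $k$ attaches a $k$-handle to $\Delta$ and a $(k+1)$-handle to its exterior \cite[\S6.2]{GS}. Hence, for a regular value $1<t<n-1$, the disc is obtained from a collar of $K_t$ by attaching handles of index at least $2$ on both sides, and its exterior is obtained by attaching handles of index at least $3$. Therefore $K_t$ is connected, and $\pi_1(\R^{n+1}\setminus K_t)$ is generated by a meridian.

Suppose that there are several minima. The level $K_{1/2}$ is a trivial link. Join two of its components by a standard $1$-handle $\beta$, compatible with the orientations and disjoint from the $1$-handles of $\Delta$, and regard $\beta$ as a handle on $K_{3/2}$. Such a handle is determined up to isotopy by its core, because $\pi_1(S^m)=0$. Homotopic cores are isotopic, because $n+1\ge4$. Any two cores are homotopic, with their ends sliding on $K_{3/2}$, by the previous paragraph (compare \cite{HK}). Thus $\beta$ is isotopic to a small standard handle, and there is an embedded $2$-handle which cancels it. Insert this cancelling pair at the level $3/2$. Then move $\beta$ below the other $1$-handles, where it cancels one of the minima.

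If we read $\Delta$ from the top, the level just below the maxima is the split union of $K$ and a trivial link. The same argument, at the level $n-3/2$, removes a maximum. These operations are isotopies of $\Delta$, and the new critical points have index $2$ or $n-2$. We repeat them, rearranging after each one, until one minimum and no maximum are left.
\end{proof}

\begin{definition}
A \emph{filtration} is a sequence $W_0\subset\dots\subset W_m$ of compact $n$-manifolds, each in the interior of the next. Its \emph{layers} are $L_k=W_k\setminus\mathring W_{k-1}$, where $W_{-1}=\emptyset$. It \emph{carries} a knot $K$ if there is an immersion $G\colon W_m\to\R^{n+1}$ which is injective on each layer and such that $G(\partial W_m)$ is equivalent to $K$.
\end{definition}

We always extend $G$ to a thin outer collar of $W_m$. By compactness, $G$ is injective on a neighbourhood of each layer.

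\begin{lemma}\label{layers}
Every slice knot is carried by a filtration of the form
\begin{equation}\label{product}
W_k=\{(x,r)\in S^m\times\R:\ u(x)+r^2\le c_k\},
\end{equation}
where $c_0<\dots<c_m$ are regular values of a smooth function $u$ and $\{u\le c_m\}$ is a disc.
\end{lemma}

\begin{proof}
Let $\Delta$ be as in Lemma \ref{disc}. We first show that the filtration $\Delta\cap\{t\le k+1/2\}$ carries $K$. The normal bundle of $\Delta$ is trivial, so it has a nowhere zero section which equals $\partial_t$ near the critical points. At a regular point, the horizontal vectors span the normal space. Hence this section is represented by a vector field $\zeta=\partial_t+\xi$, with $\xi$ horizontal and compactly supported.

The projection to the level $t=k$ along the flow of $\zeta$ is an immersion on $\Delta$, and is injective on $K_k$. So it embeds the piece $\Delta\cap\{|t-k|\le\delta\}$, for small $\delta$. Up to diffeomorphisms of $\R^{n+1}$, the boundary of this embedded piece consists of $K_{k\pm\delta}$, and the direction of increasing $t$ is the normal field $-\zeta$. For $k-1<t<k$, the levels $K_t$ with their normal fields $-\zeta$ are all ambient isotopic. Thus, after composing each piece in turn with a diffeomorphism of $\R^{n+1}$, the pieces fit together into the required immersion.

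Cap $\Delta$ off to a sphere $S^n$ with a single maximum. We use the following theorem of Cerf and Laudenbach \cite[Theorem 1.6]{La}. On a closed connected manifold of dimension at least $3$, two Morse functions which are ordered by index and have only two local extrema are joined by a generic path of such functions, in which all births precede all cancellations.

Along such a path, the filtration by sublevel sets which separate the indices moves by isotopy, except at births and cancellations. At a birth of indices $k$ and $k+1$, we have $1\le k\le m-1$, and $\partial W_k$ is replaced, inside a ball, by its connected sum with a standard $S^k\times S^{m-k}$. We call this a \emph{$k$-stabilization}. Since $\partial W_k$ is connected, the result does not depend on the ball, up to isotopy (uniqueness of births). So the filtration of $\Delta$ and the filtration by concentric discs become diffeomorphic after stabilizations.

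A stabilization of a filtration which carries $K$ also carries $K$, since the ball can be chosen arbitrarily small. On the other hand, the filtration by concentric discs has the form (\ref{product}), with $u$ a height function. This form is preserved by $k$-stabilization: it suffices to create a pair of critical points of $u$ of indices $k$ and $k+1\le m$, just below and just above the level $c_k$.
\end{proof}

\begin{theorem}\label{nested}
Every slice knot of dimension $m\ge2$ is equivalent to the knot of a nested presentation.
\end{theorem}

\begin{proof}
Take $G$ and $W_k$ as in Lemma \ref{layers}. Choose $c_{m+1}>\max u$ and define $W_{m+1}$ by (\ref{product}). It embeds in $\R^n$, where the complement of the disc $W_m$ is an open collar. So $G$ extends to an immersion of $W_{m+1}$ which is injective on $L_{m+1}$. Put $\Omega_k=\{u\le c_k\}$.

We say that a map is \emph{vertical} if it has the form $(g(x),y(x,r))$ with $\partial y/\partial r>0$. For $k=0,\dots,m+1$, we construct a vertical immersion $G_k$ near $W_k$ and a compactly supported diffeomorphism $\Psi_k$ of $\R^{m+2}$ such that:
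\begin{enumerate}
\item[(i)] $G_k=\Psi_k\circ G$ near $\partial W_k$;
\item[(ii)] the images of two different segments $W_k\cap(\{x\}\times\R)$ are disjoint, or one lies in the interior of the other.
\end{enumerate}

Let $G'$ be $G_{k-1}$ on $W_{k-1}$ and $\Psi_{k-1}\circ G$ on $L_k$ (for $k=0$, let $G'=G$). It embeds $H=\overline{\Omega_k\setminus\Omega_{k-1}}\times\{0\}$ with the normal field $\partial G'/\partial r$, which points vertically upwards near $\partial\Omega_{k-1}$. We apply the compression theorem of Rourke and Sanderson \cite{RS}, in its local and relative form. It says that a normal field on a compact $m$-manifold in $\R^{m+1}\times\R$ can be made vertical by a $C^0$-small ambient isotopy, which is fixed near any closed set on a neighbourhood of which the field is already vertical. So we can straighten the field by an isotopy which is the identity near $G'(\partial W_{k-1})$. We apply this isotopy to $G'|_{L_k}$ only. By the uniqueness of tubular neighbourhoods, a further isotopy of the same kind makes $G'$ vertical on a neighbourhood $U$ of $W_{k-1}\cup H$. The immersion $G'$ is still injective on $L_k$.

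Choose $\lambda(x,r)=(x,\mu(x)r)$, with $0<\mu\le1$, such that $\lambda(W_k)$ lies in $U$ and contains $W_{k-1}$ in its interior. Put $G_k=G'\circ\lambda$. The linear isotopy from the identity to $\lambda$ moves $\partial W_k$ inside $L_k$, so (i) follows by isotopy extension. For (ii), shrink each segment of $\lambda(W_k)$ to the corresponding segment of $W_{k-1}$, or to its centre if there is none. The endpoints move inside $L_k$, so the images of the endpoints of different segments never meet. Hence their order is unchanged, and (ii) follows from (ii) for $k-1$.

Consider now the map $G'$ of the last step, restricted to $\lambda(W_{m+1})$. It is vertical, it satisfies (ii), it is injective outside $\mathring W_m$, and $G'(\partial W_m)$ is equivalent to $K$. These properties survive a small perturbation of its first component $g\colon S^m\to\R^{m+1}$, so we may assume that $g$ is self-transverse. Remove from $S^m\setminus\Omega_m$ a small open disc whose closure contains no multiple point, and identify the rest of $S^m$ with $D$. The part of $\lambda(W_{m+1})$ above $D$, with its corners rounded, is obtained from $W_m$ by adding a collar, on which $G'$ is injective. So the image of its boundary is equivalent to $K$, and it is the knot of a nested presentation.
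\end{proof}

\section{Algebraic models of the multiple point manifolds}\label{s3}

In this section we fix a nested presentation and make it algebraic. We need two things. The first is that the connected components of the multiple point manifolds are algebraic. The second is that, at a multiple point, the values of the square root $\omega$ on the higher sheets are rational functions on the lower sheets.

Intervals over the same point have different upper endpoints. Let $M_k$ be the set of tuples $(x^1,\dots,x^k)$ of distinct points with the same image by $g$, listed by decreasing upper endpoint. Thus $M_1=D$, and for $k\ge2$, $M_k$ is a closed manifold of dimension $m+1-k$. The projections $p_{k,i}\colon M_k\to D$ are immersions. The map $g_k=g\circ p_{k,1}$ is an immersion with trivial normal bundle, so $M_k$ is stably parallelizable.

Let $d_j\colon M_{k+1}\to M_k$ be the map which omits $x^j$, and let $N_k\subset M_k$ be the union of the images of these maps. We have $p_{k,i}\circ d_j=p_{k+1,i(j)}$, where $i(j)=i+1$ if $j\le i$ and $i(j)=i$ otherwise. At a point of $M_k$ whose fibre has $k+r$ points, there are coordinates in which $N_k=\{y_1\cdots y_r=0\}$.

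\begin{remark}\label{extension}
Let $k\ge2$ and let $f_1,\dots,f_k$ be smooth functions on $M_k$ which vanish on $N_k$. Then there is a smooth function $f$, supported in $\mathring D$, with $f\circ p_{k,i}=f_i$ for all $i$, and $f$ is small if the $f_i$ are small. Indeed, near a point of $D$ the other sheets cut out coordinate hyperplanes $y_j=0$, $1\le j\le r$. The branches of the $p_{k,i}$ are the intersections of $k-1$ of them. Extend the function given on each branch so that it does not depend on the coordinates which define that branch. This extension vanishes on all the other branches. Add the extensions and use a partition of unity. In the same way, a function on $M_k$ which vanishes on $N_k$ extends through $g_k$ to $\R^{m+1}$.
\end{remark}

Write $x=(x_1,x')\in\R\times\R^{m-1}$ and consider the half-cylinder
\[
B=\{x\in\R^m:\ x_1\le2,\ |x'|\le2\}\supset D.
\]
Let $\cS$ be the set of real polynomials without zeros in $B$, and let $\cR=\cS^{-1}\R[x]$. An ideal without zeros in $B$ contains a sum of squares which lies in $\cS$. So the maximal ideals of $\cR$ are the points of $B$. Hence an element of a finite $\cR$-module belongs to a given submodule if it does so after completion at each point of $B$.

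\begin{definition}
Let $M$ be a closed manifold and let $p=(p_1,p')\colon M\to\mathring D$ be an immersion. Let $A\subset C^\infty(M)$ be a finitely generated $\R$-algebra containing the components of $p$, and let $V(A)$ be the variety of its complex points. We say that $A$ is a \emph{model} for $p$ if:
\begin{enumerate}
\item[(M1)] $A$ contains the locally constant functions, and evaluation maps $M$ diffeomorphically onto an open subset of the real locus of $V(A)$, consisting of nonsingular points;
\item[(M2)] $A$ is a finite module over $\R[p']$;
\item[(M3)] the preimage of $B$ by $p\colon V(A)\to\C^m$ is $M$.
\end{enumerate}
\end{definition}

We regard $A$ as an $\R[x]$-algebra through $p$, and we write $\tilde A=\cS^{-1}A\subset C^\infty(M)$. The maximal ideals of $\tilde A$ are the points of $M$, so its elements without zeros are units. Its completion at $b\in B$ is the product of the rings of Taylor series of $M$ at the points of $p^{-1}(b)$.

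Condition (M1) allows $V(A)$ to have other real points, and non-real points with real image. The next lemma pushes all of them out of $B$. It is an algebraic relative of the results of \cite{FR} on holomorphic maps which avoid convex sets, and it uses approximation along real fibres, as in \cite{Bi}. For recent work on the related problem of approximating submanifolds by algebraic sets, see \cite{Ba}.

\begin{lemma}\label{push}
Suppose that $\dim M<m$ and that $A$ satisfies {\rm(M1)}. Let $J\subset A$ be an ideal such that $A/J$ is finite over $\R[p']$ and $V(A/J)\cap p^{-1}(B)\subset M$. Then there is an arbitrarily small map $\psi\colon M\to\R^m$, with components in $J$, such that $A$ is a model for $p+\psi$.
\end{lemma}

\begin{proof}
Put $V=V(A)$ and embed it in an affine space by generators of $A$. Since $M$ is Zariski dense, $\dim V\le m-1$. Each generator of $A$ satisfies a monic equation over $\R[p']$ modulo $J$. So there is a tuple $\gamma$ of elements of $J$ such that $(p',\gamma)$ is a finite map. The set at infinity of its image has dimension at most $m-2$. Hence, for a generic small real matrix $\Lambda$, this set misses the centre of the projection $(x',z)\mapsto x'+\Lambda z$. After replacing $p'$ by $p'+\Lambda\gamma$, we may assume (M2).

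Let $B'=\{x'\in\R^{m-1}:|x'|\le2\}$ and let $Z=(p')^{-1}(B')\subset V$, which is compact. Near $M$, the map $p$ is a holomorphic immersion which commutes with conjugation. So there is $c>0$ such that
\begin{equation}\label{imag}
|\im p_1(v)|\ge c\,\dist(v,M),\qquad\text{for $v\in Z$ near $M$.}
\end{equation}
It follows that the set of bad points
\[
T=\{v\in Z\setminus M:\ p_1(v)\in(-\infty,2]\}
\]
is compact. By hypothesis, it is disjoint from $V(A/J)$.

For $b\in B'$, the set $(p')^{-1}(b)\setminus(M\cup V(A/J))$ is finite and invariant by conjugation, so some element of $J$ equals $1$ on it. The ideal of this finite set contains an element without zeros on $M$, so it is dense in $C^0(M)$, by the Weierstrass theorem. Thus some element of $A$ equals $1$ on the finite set and is arbitrarily small on $M$. Taking the product, we get $e_b\in J$ which equals $1$ on the finite set and has $|e_b|<1/4$ on $M$.

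By compactness, $b$ has a neighbourhood $U_b$ in $B'$ over which $e_b$ takes its values in the two discs $|z|<1/4$ and $|z-1|<1/4$, and takes the points of $T$ to the second one. Choose finitely many $b$ such that the $U_b$ cover $B'$, and a smooth partition of unity $\chi_b$ subordinate to them. By Runge's theorem, there are real polynomials $P_\nu$ with $P_\nu(0)=0$ which converge uniformly to $0$ on $|z|\le1/3$ and to $1$ on $|z-1|\le1/3$. Fix $C>2+\max_Z|p_1|$ and put
\[
\psi_\nu=C\sum_b\chi_b(p')\,P_\nu(e_b).
\]
Then $\psi_\nu$ converges uniformly on $Z$ to a continuous real function $\theta\ge0$, which vanishes near $M$ and equals $C$ on $T$. Thus $p_1+\theta$ avoids $(-\infty,2]$ on $Z\setminus M$.

Fix a small neighbourhood $O$ of $M$ in $V$. On $O$, the functions $P_\nu(e_b)$ tend to $0$ with all their derivatives, and they are real on $M$. Since $\chi_b(p')$ is real on $Z$, we have $|\im\psi_\nu(v)|\le\frac c2\dist(v,M)$ on $Z\cap O$, for large $\nu$. By (\ref{imag}), $p_1+\psi_\nu$ is not real on $(Z\cap O)\setminus M$. On the compact set $Z\setminus O$ it avoids $(-\infty,2]$, by uniform convergence. Both conclusions persist if we fix a large $\nu$ and replace the $\chi_b$ by sufficiently close real polynomials. We obtain an element of $J$, small on $M$, whose addition to $p_1$ gives (M3).
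\end{proof}

We shall construct models $A_{k,i}$ for the maps $p_{k,i}$, $k\ge2$, by decreasing induction on $k$. When the $A_{k+1,i}$ are known, we define
\[
E_{k,i}=\{f\colon N_k\to\R:\ f\circ d_j\in A_{k+1,i(j)}\text{ for all }j\},
\]
which is an $\R[x]$-algebra through $p_{k,i}$, and we put $\tilde E_{k,i}=\cS^{-1}E_{k,i}$. We say that the models are \emph{compatible} if:
\begin{enumerate}
\item[(a)] the restriction of $A_{k,i}$ to $N_k$ is equal to $E_{k,i}$;
\item[(b)] for $i\ge2$, $\tilde A_{k,i}$ contains $A_{k,i-1}$ and $\omega\circ p_{k,i-1}$.
\end{enumerate}
Since elements without zeros are units, (b) implies that $\tilde A_{k,i}$ contains $\tilde A_{k,j}$ and $\omega\circ p_{k,j}$ for all $j<i$.

\begin{lemma}\label{boundary}
Let $k\ge1$, and suppose that compatible models $A_{k',i'}$ are given for all $k'>k$. Write $p=p_{k,i}$, $N=N_k$ and $E=E_{k,i}$.
\begin{enumerate}
\item $E$ is finite over $\R[p']$, and its complex points over $B$ are the points of $N$. If $k=1$, the map $\cR\to\tilde E$ is onto.
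\item Let $f\colon M_k\to\R^l$ be an embedding whose first $m$ components are $p$, and whose components restrict to generators of the $\cR$-algebra $\tilde E$. Let $\Phi$ be a smooth function near $f(M_k)$ with $\Phi\circ f|_N\in\tilde E$. Then, near $f(M_k)$, $\Phi$ is a limit of elements of $\cR[x_{m+1},\dots,x_l]$ which agree with $\Phi$ on $f(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A family $(f_j)\in\prod_jA_{k+1,i(j)}$ defines a function on $N$ if and only if $f_j\circ d_h=f_{h-1}\circ d_j$ on $M_{k+2}$ for all $j<h$. By (a), this presents $E$ as the kernel of an $\R[x]$-linear map between finite products of models. So $E$ is finite over $\R[p']$. Completion is exact. Hence the completion of $E$ at $b\in B$ is the product, over the points of $N\cap p^{-1}(b)$, of the rings of compatible Taylor series on the branches of $N$. These are the local rings $\R[[y]]/(y_1\cdots y_r)$, and both remaining assertions follow.

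(2) After subtracting an element of $\cR[x_{m+1},\dots,x_l]$, we may assume that $\Phi$ vanishes on $f(N)$. Let $\mathfrak a$ be the kernel of $\cR[x_{m+1},\dots,x_l]\to\tilde E$. At a point of $f(M_k)$, let $\mathfrak m$ be the maximal ideal of smooth germs, and let $\mathfrak b$ be the ideal of those which vanish on $f(N)$. The latter is generated by local equations of $f(M_k)$ and by $y_1\cdots y_r$. By the proof of (1), $\mathfrak a$ and $\mathfrak b$ generate the same ideal of Taylor series. From the form of the generators, a flat element of $\mathfrak b$ lies in $\mathfrak{mb}$. So $\mathfrak a$ generates $\mathfrak b$, by Nakayama's lemma. With a partition of unity, we write $\Phi=\sum\lambda_jP_j$, where $P_j\in\mathfrak a$ and the $\lambda_j$ are smooth. Now approximate the $\lambda_j$ by polynomials.
\end{proof}

\begin{proposition}\label{models}
After a reparametrization of $D$ as in Remark \ref{basic}(3), the maps $p_{k,i}$, $k\ge2$, have compatible models.
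\end{proposition}

\begin{proof}
We proceed by decreasing $k$ and, for each $k$, by increasing $i$. Write $M=M_k$, and let $p,N,E$ be as in Lemma \ref{boundary}. Take generators of $E$, beginning with $p$, and extend them smoothly to $M$. By the description of the completions, they separate the points of $N$ and its Zariski tangent vectors. So, after adding functions which vanish on $N$, we have an embedding $f\colon M\to\R^l$.

If $i\ge2$, consider the variety
\[
\hat V=\{(v,w)\in V(A_{k,i-1})\times\C:\ w^2=1-\textstyle\sum_{j=1}^m z_j^2,\ \ z=p_{k,i-1}(v)\}.
\]
The generators of $A_{k,i-1}$ and the positive function $\omega\circ p_{k,i-1}$ give a diffeomorphism $e$ from $M$ onto an open set of nonsingular real points of $\hat V$. The restrictions to $N$ of the components of $e$ lie in $\tilde E$, by (a) for $(k,i-1)$ and (b) for $k+1$. If $i=1$, let $\hat V$ be a point and let $e$ be the constant map.

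The image of $(f,e)$ in $\R^l\times e(M)$ has trivial normal bundle. For $i\ge2$, this is because it is a graph. For $i=1$, it holds when $l$ is large, because $M$ is stably parallelizable. So, in a neighbourhood, this image is the regular zero set of a smooth map. As in Seifert's method \cite{Se}, we approximate this map by a rational one. By Lemma \ref{boundary}(2), applied to $(f,e)$, we can do so in such a way that it still vanishes on the image of $N$. The nearby zero set is the image of an embedding $(\bar f,e)$, where $\bar f$ is close to $f$ and equals $f$ on $N$. It is an open set of nonsingular real points of an algebraic variety.

Let $\bar p$ consist of the first $m$ components of $\bar f$. Choose $q\in\cS$ such that the components of $q(p)e|_N$ lie in $E$. Let $A$ be generated by $\bar f$, by $q(\bar p)e$ and by the locally constant functions. Since $q(\bar p)$ has no zeros on $M$, the algebra $A$ satisfies (M1). Its restriction to $N$ is $E$. By Lemma \ref{boundary}(1), Lemma \ref{push} applies to $\bar p$ and to the kernel of this restriction. So $A$ is a model for a map $\hat p$ which is close to $p$ and equals $p$ on $N$. Condition (a) holds for $A$. Condition (b) holds too, because $q(\bar p)$ is a unit of $\tilde A$.

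Finally, we apply Remark \ref{extension} to the components of $\hat p-p$, in position $i$, and to zero in the other positions. We get a diffeomorphism $\phi$ of $D$, close to the identity, such that $\phi\circ p=\hat p$ and $\phi\circ p_{k,j}=p_{k,j}$ for $j\ne i$. It also fixes the images of all $p_{k',i'}$ with $k'>k$. So the reparametrization by $\phi$ turns $p$ into $\hat p$, and does not change the maps treated before.
\end{proof}

\begin{theorem}\label{algebraic}
Every nested presentation can be replaced by one of an equivalent knot which has compatible models and in which the components of $g$ belong to $\cR$.
\end{theorem}

\begin{proof}
Take the models of Proposition \ref{models}, and put $\tilde A_{1,1}=\cR$. We arrange that $g_k$ has its components in $\tilde A_{k,1}$, by decreasing induction on $k$. If this holds for $k+1$, the components of $g_k|_{N_k}$ lie in $\tilde E_{k,1}$, by (b). Apply Lemma \ref{boundary}(2) to the embedding given by generators of $A_{k,1}$, or to the inclusion of $D$ if $k=1$. We obtain a map $\bar g_k$, with components in $\tilde A_{k,1}$, which is close to $g_k$ and equal to it on $N_k$.

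If $k\ge2$, Remark \ref{extension} gives a diffeomorphism $\Psi$ of $\R^{m+1}$, close to the identity, with $\Psi\circ g_k=\bar g_k$. We replace $g$ by $\Psi\circ g$, which changes none of the $p_{k,i}$. If $k=1$, consider the linear path from $g$ to $\bar g_1$. By transversality, the double point manifold of each map in this path is a small perturbation of $M_2$. It contains $M_2$, so it equals $M_2$. With the same intervals, this is a path of nested presentations.
\end{proof}

\section{A rational unknotting family}\label{s4}

We now keep $g$ fixed and let the intervals depend on a parameter $s$. Nested intervals are placed very close to the top of the interval which contains them, and the sign of $s$ decides whether they are inside or outside. Over a single point, this is an instance of the description by trees of the order of real polynomials on the two sides of a common zero \cite{Gh}.

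\begin{theorem}\label{family}
Let $K$ be a slice knot of dimension $m\ge2$. There are $g\in\cR^{m+1}$ and $a_s,\tau_s\in\cR[s^2]$ such that $(g,a_s,(1+s)\tau_s)$ is a nested presentation of a knot equivalent to $K$ for small $s>0$, and of the trivial knot for small $s<0$. Moreover, $\tau_0>0$ on $\partial D$.
\end{theorem}

\begin{proof}
Take a presentation of $K$ as in Theorems \ref{nested} and \ref{algebraic}, with intervals $I(x)$. Given $a,\tau\in\cR[s^2]$, write $\rho=(1+s)\omega\tau$. By Remark \ref{basic}, it suffices to have, for small $s\ne0$, the inequality $\tau>0$ on $D$ and the following inequalities for $(y,x)\in M_2$:
\begin{align}
a(y)-a(x)&>\rho(x)+\rho(y),&&\text{if }I(x)\cap I(y)=\emptyset,\label{c1}\\
\rho(y)-\rho(x)&>\pm(a(x)-a(y)),&&\text{if }I(x)\subset I(y)\text{ and }s>0,\label{c2}\\
a(x)-a(y)&>\rho(x)+\rho(y),&&\text{if }I(x)\subset I(y)\text{ and }s<0.\label{c3}
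\end{align}
The \emph{margin} of one of these inequalities is the left side minus the right side. It is linear in $(a,\tau)$. We say that $(a,\tau)$ is \emph{$k$-good} if there is $d$ such that, for all small $s\neq0$, the margins are at least $|s|^d$ at all points and pairs which lie in fibres of $g$ with at least $k$ elements. The zero pair is $(m+2)$-good, since there are no such fibres. Given a $(k+1)$-good pair $(a,\tau)$, we construct a $k$-good one.

Suppose first that $k\ge2$. On $M_k$, write $i\prec j$ if $i\ne j$ and $I(x^i)\subset I(x^j)$. This relation is locally constant, and it implies $j<i$. The indices $j\succ i$ form a chain, whose length we denote by $\nu_i$. Put $\epsilon=s^2$ and $\omega_j=\omega\circ p_{k,j}$, and define functions on $M_k$ by
\[
\tau^i=\epsilon^{\nu_i},\qquad a^i=\sum_{j\succ i}\omega_j\epsilon^{\nu_j}-4\sum_{j\succeq i}j\,\epsilon^{\nu_j}.
\]
By (M1) and (b), they belong to $\tilde A_{k,i}[\epsilon]$. We check the inequalities when the values $a^i,\tau^i$ are assigned to $x^i$. Write $\rho^i=(1+s)\omega_i\tau^i$.

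If $i\prec j$, then
\[
a^i-a^j=\omega_j\epsilon^{\nu_j}+O(\epsilon^{\nu_j+1}),\qquad \rho^j=(1+s)\omega_j\epsilon^{\nu_j},\qquad \rho^i=O(\epsilon^{\nu_j+1}).
\]
Since $\omega_j$ has a positive minimum, (\ref{c2}) and (\ref{c3}) hold with margins at least $c|s|\epsilon^{\nu_j}$, for some $c>0$.

If the intervals of $x^j$ and $x^i$ are disjoint and $j<i$, let $\nu$ be the number of indices whose intervals contain both. There are $j'\succeq j$ and $i'\succeq i$ with $\nu_{j'}=\nu_{i'}=\nu$. Their intervals are disjoint, and $j'<i'$. Hence
\[
a^j-a^i\ge3\epsilon^\nu+O(\epsilon^{\nu+1}),\qquad \rho^i+\rho^j\le2(1+|s|)\epsilon^\nu,
\]
and (\ref{c1}) holds with margin at least $\epsilon^\nu/2$.

Let $\eta$ be the sum of the squares of a set of generators of the kernel of $A_{k,1}\to E_{k,1}$. By Lemma \ref{boundary}(1), its zero set in $M_k$ is $N_k$. There are $\hat a,\hat\tau\in\cR[\epsilon]$ such that
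\[
\hat a\circ p_{k,i}=\eta\,a^i,\qquad \hat\tau\circ p_{k,i}=\eta\,\tau^i,\qquad i=1,\dots,k.
\]
Indeed, the coefficients of the right sides lie in the finite $\cR$-module $\prod_i\tilde A_{k,i}$. By Remark \ref{extension}, they come from smooth functions on $\R^m$. So they lie in the image of $\cR$ after each completion, and hence in the image of $\cR$.

For a suitable $d$, the margins of $(\hat a,\hat\tau)$, as functions on $M_k$, are at least $\eta|s|^d$, and those of $(a,\tau)$ are at least $|s|^d$ on $N_k$. The latter are bounded and Lipschitz on $M_k$, uniformly in $s$. So they are at least $|s|^d/2$ within distance $|s|^{d+1}$ of $N_k$. Outside this neighbourhood, $\eta$ is bounded below by a power of $|s|$, by the \L ojasiewicz inequality. Therefore, for large $N$, the pair
\[
(\hat a,\hat\tau)+\epsilon^N(a,\tau)
\]
has margins bounded below by a power of $|s|$ on all of $M_k$. Thus it is $k$-good.

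For $k=1$, take $\hat a=0$ and $\hat\tau=\eta$, where $\eta$ is defined in the same way from the kernel of $\cR\to\tilde E_{1,1}$. The same argument gives $\eta+\epsilon^N\tau>0$ on $D$. The other margins are just multiplied by $\epsilon^N$, since $\eta$ vanishes at the multiple points. The resulting pair $(a_s,\tau_s)$ is $1$-good, and $\tau_0=\eta$ is positive on $\partial D$.
\end{proof}

\section{Realization by polynomial map germs}\label{s5}

In this section we pass from the family to a germ. The germ which appears first is only rational, so we begin by showing that this is enough.

\begin{definition}
A germ $F\colon(\R^n,0)\to(\R^{n+2},0)$ is \emph{admissible} if it is an injective immersion on a punctured neighbourhood of $0$ and $F(rv)=r\mathcal F(v,r)$, where $\mathcal F$ is a rational map which is regular and nonzero at every point $(v,0)$ with $v\in\R^n\setminus\{0\}$.
\end{definition}

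For any norm on $\R^{n+2}$ which is smooth away from $0$, the function $\|F\|$ has positive radial derivative near the origin. So $F$ is transverse to the small spheres of this norm, and its image meets them in knots. By interpolating between norms, we see that all these knots are equivalent. We call them the link of $F$. The first part of the next proof is the \L ojasiewicz argument for finite determinacy, as in \cite{NM}.

\begin{lemma}\label{polynomial}
If $F$ is admissible, there is a polynomial germ $f$ with isolated singularity whose link is equivalent to that of $F$. Every analytic germ with the same jet as $f$, of a sufficiently high order, also has isolated singularity and an equivalent link.
\end{lemma}

\begin{proof}
For small $r>0$, consider
\[
\inf\left\{\frac{|F(u)-F(v)|}{|u-v|}:\ u\ne v,\ |v|\le|u|=r\right\}.
\]
This is a positive semialgebraic function of $r$, so it is at least $r^d$ for some $d$. Let $R$ be a continuous germ, smooth away from $0$, with $R(0)=0$ and $|dR(v)|=O(|v|^{d+1})$. Its Lipschitz constant on the ball of radius $r$ is $O(r^{d+1})$. Hence, on a fixed ball, the maps $F+\lambda R$, $0\le\lambda\le1$, are injective and are immersions away from $0$. Their norms have positive radial derivative, so their links are isotopic.

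The Taylor expansion of $\mathcal F$ in $r$ gives $F=F_1+\dots+F_{d+1}-R$, with $R$ as above. Here $F_j$ is a homogeneous rational map of degree $j$ without poles in $\R^n\setminus\{0\}$. Let $Q$ be a common denominator of the $F_j$ which is homogeneous and positive away from $0$. The map $\varphi(v)=Q(v)v$ is a homeomorphism of $\R^n$ and a diffeomorphism away from $0$. Then
\[
f=(F_1+\dots+F_{d+1})\circ\varphi=\sum_{j=1}^{d+1}Q^jF_j
\]
is polynomial, has isolated singularity, and has the same link as $F+R$. Finally, $\varphi^{-1}$ is positively homogeneous of positive degree. So a perturbation of $f$ of sufficiently high order only changes $R$ by another term of the same kind.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $n\ge3$ and let $K\subset S^{n+1}$ be a slice knot of dimension $n-1$. There is a polynomial map germ $f\colon(\R^n,0)\to(\R^{n+2},0)$ with isolated singularity whose link is equivalent to $K$. If $n$ is odd, this holds for every knot $K$.
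\end{theorem}

\begin{proof}
The last assertion follows from the first, since every even-dimensional knot is slice \cite{Ke}. Let
\[
h_s(x,w)=(g(x),\ a_s(x)+(1+s)w\tau_s(x))
\]
be the family of Theorem \ref{family}. It is rational and has no poles on $S^m\times\R$. Fix a point of the equator $w=0$. Since $\tau_0>0$ there and $g$ has no multiple point on $\partial D$, the map $h_s$ is an immersion at this point and takes its value nowhere else. This holds for all small $s$, including $s=0$.

Use a stereographic coordinate $\xi\in\R^m\cup\{\infty\}$ on $S^m$ which vanishes at this point. After composing $h_s$ with an invertible affine map, whose coefficients are rational in $s$ and regular at $0$, we have
\[
h_s(\xi)=(\xi,0)+O(|\xi|^2),\qquad h_s(\xi)\ne0\quad\text{for }\xi\ne0.
\]
Let $\iota(v)=v/|v|^2$ be the inversion, and put $\ell_s=\iota\circ h_s\circ\iota\colon\R^m\to\R^{m+2}$. Then $\ell_s(x)=(x,0)+O(1)$, uniformly in $x$ and $s$. For $s\ne0$, $\ell_s$ is an embedding, and the closure of its image in $S^{m+2}$ is equivalent to $h_s(S^m)$. For $(y,s)\in\R^m\times\R$, define
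\[
F(y,s)=(s\,\ell_s(y/s),\ s)\quad\text{if }s\ne0,\qquad F(y,0)=((y,0),0).
\]
We have $F(rv)=r\mathcal F(v,r)$, where, for $v=(y,\sigma)$,
\begin{equation}\label{charts}
\mathcal F(v,r)=(\sigma\,\ell_{r\sigma}(y/\sigma),\ \sigma)=\left(\iota\left(\sigma^{-1}h_{r\sigma}(\sigma\,\iota(y))\right),\ \sigma\right).
\end{equation}
The first expression is regular and nonzero where $\sigma\ne0$. The second is regular and nonzero where $y\ne0$, because $\sigma^{-1}h_{r\sigma}(\sigma\xi)$ is regular and equals $(\xi,0)$ at $\sigma=0$. In particular, $F$ is analytic away from the origin. It preserves the coordinate $s$ and embeds each level, so it is admissible.

It remains to compute the link. For a large constant $\lambda$, a linear change in the source and in the target replaces $\ell_s(x)$ by $\lambda^{-1}\ell_s(\lambda x)$. Then $\mathcal F(v,r)$ is within $O(1/\lambda)$ of the linear inclusion $((y,0),\sigma)$ on the sphere $|v|=1$. By the second expression in (\ref{charts}), it converges to this inclusion in the $C^1$ topology on compact subsets of $\{y\ne0\}$, uniformly in $r$.

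Choose a rotationally symmetric norm on $\R^{m+2}\times\R$ whose unit sphere contains the two discs $\{|Y|\le1\}\times\{\pm1\}$. Take the link in the sphere of small radius $\rho$ and rescale it to the unit sphere. In the two discs, it is the image of $\lambda^{-1}\ell_\rho$ and of $-\lambda^{-1}\ell_{-\rho}$, respectively. Outside the concentric discs of radius $1/2$, it is $C^1$-close to the standard $m$-sphere. So the link is a connected sum of two knots, equivalent to $h_\rho(S^m)$ and to $h_{-\rho}(S^m)$. The first is equivalent to $K$ and the second is trivial. Lemma \ref{polynomial} finishes the proof.
\end{proof}

\begin{corollary}
If $n\ge3$ is odd, the cone over any smooth embedding $S^{n-1}\to S^{n+1}$ is $C^0$-$\mathscr A$-equivalent to a polynomial map germ with isolated singularity.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} and the cone structure theorem \cite{Fu}.
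\end{proof}

\begin{corollary}
If $3\le n\le20$, the germ in Theorem \ref{main} can be chosen finitely $\mathscr A$-determined. In particular, every smooth $2$-knot in $S^4$ is the link of a finitely determined polynomial germ $(\R^3,0)\to(\R^5,0)$.
\end{corollary}

\begin{proof}
For $n\le20$, the pair $(n,n+2)$ is in Mather's nice dimensions. There, finite determinacy holds in general, so every jet has a finitely determined polynomial representative \cite[\S5]{Wa}. Now use the last assertion of Lemma \ref{polynomial}.
\end{proof}

\begin{remark}
The knot of a nested presentation is always slice. Indeed, the immersed disc formed by the intervals becomes embedded in $\R^{m+2}\times(-\infty,0]$ if each interval is replaced by the lower half-circle which has it as a diameter. So the non-slice knots, which exist only for even $n$, require a different normal form. We do not know whether all of them are links of knotted maps.
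\end{remark}

\begin{thebibliography}{99}

\bibitem{AK} S. Akbulut and H. King, \emph{All knots are algebraic}, Comment. Math. Helv. 56 (1981), 339--351.

\bibitem{Ba} J. Banecki, \emph{Optimal embedding dimension in the Nash--Tognoli theorem}, arXiv:2605.22928.

\bibitem{BMN} L. Birbrair, R. Mendes and J. J. Nu\~no-Ballesteros, \emph{A corank one Lipschitz normally embedded surface in $\R^4$ with non-trivial link}, arXiv:2611.30544.

\bibitem{Bi} E. Bishop, \emph{A generalization of the Stone--Weierstrass theorem}, Pacific J. Math. 11 (1961), 777--783.

\bibitem{BP} M. Borodzik and M. Powell, \emph{Embedded Morse theory and relative splitting of cobordisms of manifolds}, J. Geom. Anal. 26 (2016), 57--87.

\bibitem{FR} F. Forstneri\v c and T. Ritter, \emph{Oka properties of ball complements}, Math. Z. 277 (2014), 325--338.

\bibitem{Fu} T. Fukuda, \emph{Local topological properties of differentiable mappings I}, Invent. Math. 65 (1981), 227--250.

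\bibitem{Gh} \'E. Ghys, \emph{Intersecting curves (variation on an observation of Maxim Kontsevich)}, Amer. Math. Monthly 120 (2013), 232--242.

\bibitem{GS} R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{HK} F. Hosokawa and A. Kawauchi, \emph{Proposals for unknotted surfaces in four-spaces}, Osaka J. Math. 16 (1979), 233--248.

\bibitem{Ke} M. Kervaire, \emph{Les n\oe uds de dimensions sup\'erieures}, Bull. Soc. Math. France 93 (1965), 225--271.

\bibitem{La} F. Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. 23 (2014), 197--221; arXiv:1202.1130.

\bibitem{Lo} E. Looijenga, \emph{A note on polynomial isolated singularities}, Indag. Math. 33 (1971), 418--421.

\bibitem{Mi} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

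\bibitem{N} J. J. Nu\~no-Ballesteros, \emph{Combinatorial models in the topological classification of singularities of mappings}, Springer Proc. Math. Stat. 222 (2018), 3--49.

\bibitem{NM} J. J. Nu\~no-Ballesteros and R. Mendes, \emph{Topological classification and finite determinacy of knotted maps}, Michigan Math. J. 69 (2020), 831--848.

\bibitem{RS} C. Rourke and B. Sanderson, \emph{The compression theorem I}, Geom. Topol. 5 (2001), 399--429.

\bibitem{Se} H. Seifert, \emph{Algebraische Approximation von Mannigfaltigkeiten}, Math. Z. 41 (1936), 1--17.

\bibitem{Wa} C. T. C. Wall, \emph{Finite determinacy of smooth map-germs}, Bull. London Math. Soc. 13 (1981), 481--539.

\end{thebibliography}

\end{document}
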